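# Generic blow-up and a sharp global existence threshold for the integrable nonlocal modified Korteweg–de Vries equation through inverse scattering transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Zhu obtained solitons and breathers of the nonlocal modified Korteweg–de Vries (mKdV) equation by inverse scattering. Some of them are regular for all time and others are singular. We ask which behaviour is typical for real Schwartz data with radiation of arbitrary size. We prove that, among data with at least one eigenvalue, an open dense set blows up in finite time. Data without eigenvalues give global solutions if one scattering coefficient omits two real half-lines. It follows that the solution is global whenever $\|q_0\|_{L^1}<1$, that the constant 1 is optimal, and that blow-up data are dense in every $H^s$, $s\ge0$.

## 1. Introduction

The nonlinear Schrödinger (NLS) equation was solved by inverse scattering by Zakharov and Shabat [1]. Ablowitz and Musslimani [2] found that its nonlocal version

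$$iq_t=q_{xx}\pm2q(x,t)^2q^*(-x,t)$$

is also integrable, although its solitons can become singular. Genoud [3] used explicit solutions of this equation to obtain blow-up from data that are small in $H^s$ or close to a soliton. Rybalko and Shepelsky [4] used the Riemann–Hilbert (RH) problem to continue solutions past their singularities. Global existence is known for data that are small in $L^1$ [5, 6].

The corresponding nonlocal mKdV equation [7, 8] is

$$q_t(x,t)+6q(x,t)q(-x,-t)q_x(x,t)+q_{xxx}(x,t)=0,\qquad q(x,0)=q_0(x).\tag{1}$$

Ji and Zhu [8] set up its inverse scattering transform and solved the reflectionless case. They found regular solitons with exponentially growing amplitude, a regular breather, and singular solutions. Further explicit solutions are given in [9, 10]. He, Fan and Xu [11] derived long-time asymptotics for the opposite sign of the nonlinearity, assuming that there are no eigenvalues and that a certain argument stays in $(-\pi,\pi)$. Nonzero backgrounds are studied in [12, 13].

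The closest result on the Cauchy problem is that of Liu and Fan [14], who constructed global solutions in $H^3\cap H^{1,1}$ for data of small $L^1$ norm. Their theorem is worded for data without eigenvalues or resonances. They obtain this property, and the bound $|\rho_j|<1$ for both reflection coefficients, from the condition $\|q_0\|_{L^1}(1+2e^{2\|q_0\|_{L^1}})<1$, which forces $\|q_0\|_{L^1}<1/4$. To our knowledge, it was not known what happens to general decaying data that carry eigenvalues.

In this paper we show that such data generically blow up (Theorem 2), with no restriction on their size or on the number or position of the eigenvalues. In particular, every regular soliton, multi-soliton and breather of [8] is unstable by finite-time blow-up. For Schwartz data we also replace smallness by a spectral condition for global existence (Theorem 1), and we find the exact $L^1$ threshold.

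We use the inverse scattering theory of Beals and Coifman [15, 16], the vanishing lemma method of Zhou [17], and the steepest descent method of Deift and Zhou [18]. The main new ingredients are an exact formula for one-sided perturbations of the datum and two arguments that force a determinant to vanish.

## 2. Inverse scattering transform with radiation

Let $\mathcal S$ be the space of real Schwartz functions. As in [8], complex conjugation is denoted by a star and never by a bar. For matrices it is taken entrywise. We write

$$W[f,g]=f_1g_2-f_2g_1,\qquad U[f]=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad L[f]=\begin{pmatrix}1&0\\f&1\end{pmatrix}.$$

Equation (1) is the reduction $r(x,t)=-q(-x,-t)$ of the system

$$q_t+q_{xxx}-6qrq_x=0,\qquad r_t+r_{xxx}-6qrr_x=0,\tag{2}$$

whose spectral problem is

$$\varphi_x=\begin{pmatrix}-ik&q\\r&ik\end{pmatrix}\varphi.\tag{3}$$

A *solution* of (1) is a function $q\in C^1((-T,T);\mathcal S)$ satisfying the equation, and it is *global* if $T=\infty$. Schwartz solutions of (2) are unique, by the $L^2$ energy estimate for a difference. We say that $q_0$ *blows up* if there is a solution on some bounded interval $(-T^*,T^*)$ with

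$$\lim_{t\uparrow T^*}\big(\|q(t)\|_{L^p}+\|q(-t)\|_{L^p}\big)=\infty\qquad\text{for every }1\le p\le\infty.$$

The Jost solutions are fixed by $\phi\sim e_1e^{-ikx}$, $\bar\phi\sim e_2e^{ikx}$ as $x\to-\infty$, and $\bar\psi\sim e_1e^{-ikx}$, $\psi\sim e_2e^{ikx}$ as $x\to+\infty$. At $t=0$ put

$$\phi=a\bar\psi+b\psi,\qquad\bar\phi=\bar a\psi+\bar b\bar\psi.$$

The functions $a$ and $\bar a$ are analytic in $\mathbb C_+$ and $\mathbb C_-$ respectively, and tend to 1 at infinity. They depend continuously on $q_0\in L^1$, uniformly on the closed half-planes.

At $t=0$, exchanging the two components and replacing $x$ by $-x$ preserves (3). This operation sends $\psi$ to $\phi$ and $\bar\psi$ to $\bar\phi$. Define

$$a_\pm=\psi_2(0,k)\pm\psi_1(0,k),\qquad\bar a_\pm=\bar\psi_1(0,k)\pm\bar\psi_2(0,k).$$

Computing Wronskians at $x=0$ and using $W[\bar\psi,\psi]=1$ gives

$$a=a_+a_-,\quad\bar a=\bar a_+\bar a_-,\quad\bar b=-b,\quad1\pm b=a_\pm\bar a_\mp,\quad a\bar a=1-b^2.\tag{4}$$

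All these functions satisfy $f(-k^*)=f(k)^*$.

The *reflection* $q(x,t)\mapsto q(-x,-t)$ preserves (1). Since $(\varphi_2,-\varphi_1)^T$ solves the reflected spectral problem at $-k$, it replaces $(a(k),\bar a(k),b(k))$ by $(\bar a(-k),a(-k),b(-k))$.

The *eigenvalues* are the zeros $k_j$ of $a$ in $\mathbb C_+$ and the zeros $\bar k_j$ of $\bar a$ in $\mathbb C_-$. The set $\mathcal E\subset\mathcal S$ of data with at least one eigenvalue is open, by Rouché's theorem. A datum is *admissible* if its eigenvalues are simple and $a\bar a$ has no real zero. It then has finitely many eigenvalues, with nonzero norming constants

$$c_j=\frac{\gamma_j}{a'(k_j)},\qquad\bar c_j=\frac{\bar\gamma_j}{\bar a'(\bar k_j)},$$

where $\phi=\gamma_j\psi$ at $k_j$ and $\bar\phi=\bar\gamma_j\bar\psi$ at $\bar k_j$. Set

$$\rho_1=b/a,\quad\rho_2=b/\bar a,\quad\theta=kx+4k^3t,\quad C_j=c_je^{2i\theta(k_j)},\quad\bar C_j=\bar c_je^{-2i\theta(\bar k_j)}.$$

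The *velocity* of $k=\xi+i\eta$ is $v(k)=4\eta^2-12\xi^2$. It satisfies

$$\operatorname{Im}\theta(k)=\eta\,(x-v(k)t).\tag{5}$$

Thus $C_j$ and $\bar C_j$ are exponentially small to the right of the ray of their eigenvalue, and exponentially large to its left.

**RH problem.** Find a $2\times2$ matrix $M(k)=(M^{(1)},M^{(2)})$, meromorphic off $\mathbb R$ and tending to $I$ at infinity, with

$$M_+=M_-J\ \text{ on }\mathbb R,\qquad J=U[\rho_2e^{-2i\theta}]\,L[\rho_1e^{2i\theta}].$$

Its only poles are simple poles at the eigenvalues, with

$$\operatorname*{Res}_{k_j}M=\big(C_jM^{(2)}(k_j),\,0\big),\qquad\operatorname*{Res}_{\bar k_j}M=\big(0,\,\bar C_jM^{(1)}(\bar k_j)\big).$$

Boundary values are taken in the $L^2$ sense. Let $Z\subset\mathbb R^2$ be the set of $(x,t)$ for which there is no solution. We quote the following standard facts [15, 16, 17].

**Proposition.**

(i) Admissible data form an open subset of $\mathcal S$. On it, the Schwartz functions $\rho_1,\rho_2$, the eigenvalues and the norming constants depend continuously on $q_0$.

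(ii) If $q$ is a solution with admissible datum, then its Jost solutions at time $t$ solve the RH problem through $M=(\phi/a,\psi)e^{ikx\sigma_3}$ in $\mathbb C_+$ and $M=(\bar\psi,\bar\phi/\bar a)e^{ikx\sigma_3}$ in $\mathbb C_-$.

(iii) The RH problem is equivalent to a singular integral equation that is Fredholm of index zero. A solution is unique and has determinant 1. It persists, and varies continuously, under small changes of $(x,t)$ and of the scattering data. The same holds when some poles are omitted.

(iv) For each $T$, the set $Z\cap\{|t|\le T\}$ is compact and does not meet $t=0$. Off $Z$, the functions $q=2i\lim kM_{12}$ and $r=-2i\lim kM_{21}$ form a smooth solution of (2), with initial values $q_0(x)$ and $-q_0(-x)$. They decay rapidly as $|x|\to\infty$ with all derivatives, uniformly for $|t|\le T$.

We also use the usual small-norm estimate. Suppose an RH problem on a contour $\Sigma$ has jump $I+w$, with $w\in L^2$ and $\|w\|_\infty$ small. Then it is solvable, and at a fixed distance from $\Sigma$ its solution is

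$$I+\frac1{2\pi i}\int_\Sigma\frac{w(s)}{s-k}\,ds+O(\|w\|_2^2).\tag{6}$$

A pole $k_j$ can be traded for a jump $I+O(|C_j|)$ on a small circle, by multiplying $M$ on the right by $L[-C_j/(k-k_j)]$ inside the circle. The same applies to $\bar k_j$, with $U$ in place of $L$.

**Lemma 1.** *Let $q_0$ be admissible. If $Z$ is empty, the solution is global. Otherwise $q_0$ blows up at $T^*=\min\{|t|:(x,t)\in Z\}$.*

*Proof.* Put $T^*=\infty$ if $Z$ is empty. By (iv), we have a Schwartz solution $(q,r)$ of (2) for $|t|<T^*$. The pairs $(q^*,r^*)$ and $(-r(-x,-t),-q(-x,-t))$ solve (2) with the same initial values. By uniqueness, $q$ is real and solves (1).

Let $(x^*,t^*)\in Z$ with $|t^*|=T^*$. Suppose that $\|q(t_n)\|_1+\|q(-t_n)\|_1\le C$ along a sequence $t_n\to t^*$ with $|t_n|<T^*$. The Volterra equations bound the normalized Jost solutions by $e^C$ on their closed half-planes. By (ii), the boundary values and residues of $M(x^*,t_n,\cdot)$ are then uniformly bounded.

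Now $M-I$ is the sum of its polar parts and the Cauchy integral of $M_-(J-I)$. Pass to a subsequence along which the residues converge and $M_-$ converges weak-$*$. The limit solves the RH problem at $(x^*,t^*)$, a contradiction.

This proves blow-up for $p=1$. By (iv) the divergence takes place on a bounded $x$-interval, so Hölder's inequality gives it for all $p$. ∎

The next formula allows us to control the scattering data without inverting the scattering map.

**Lemma 2.** *Let $q_0\in\mathcal S$ be supported in $[-R,R]$, and let $p\in\mathcal S$ vanish on $(-\infty,R]$. Put $\hat p(k)=\int p(x)e^{2ikx}dx$. The scattering functions of $q_0+p$ are*

$$a^p_\pm=a_\pm\mp\hat p\,\bar a_\pm,\qquad\bar a_\pm^p=\bar a_\pm.\tag{7}$$

*In particular,*

$$a^p=a+2\hat pb-\hat p^2\bar a,\qquad\bar a^p=\bar a,\qquad b^p=b-\hat p\bar a,\qquad\rho_2^p=\rho_2-\hat p.\tag{8}$$

*Proof.* The unperturbed Jost solutions are entire in $k$. For $x\ge R$ the perturbed potentials are $q=p$ and $r=0$. There

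$$\bar\psi^p=e_1e^{-ikx},\qquad\psi^p=e_2e^{ikx}-e_1e^{-ikx}\int_x^\infty p(y)e^{2iky}dy.$$

On $[0,R]$ neither potential has changed, so $\bar\psi^p=\bar\psi$ and $\psi^p=\psi-\hat p\bar\psi$ on this interval. Evaluate at $x=0$ and use (4). ∎

Say that $q_0\in\mathcal E\cap C_c^\infty$ is *in general position* if the following conditions hold.

- It is admissible.
- Its eigenvalues have nonzero velocities, and two distinct eigenvalues have equal velocity only if they form a pair $k,-k^*$.
- If the largest velocity is negative, say $-12\kappa^2$ with $\kappa>0$, then $b(\kappa)\ne0$.

**Lemma 3.** *Data in general position are dense in $\mathcal E$.*

*Proof.* Start from $q_0\in\mathcal E\cap C_c^\infty$, supported in $[-R,R]$. The entire function $a$ has finitely many zeros $z_1,\dots,z_m$ in $\overline{\mathbb C_+}$, listed with multiplicity.

By (4), $a_+\bar a_-+a_-\bar a_+=2$. Hence at each $z_j$ exactly one factor $a_\pm$ vanishes, and $\bar a_\pm(z_j)\ne0$ for that sign. Near $z_j$ put $f=\pm a_\pm/\bar a_\pm$ with this sign. By (7), for small $p$ the zeros of $a^p$ near $z_j$ are those of $f-\hat p$.

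The functions $x^le^{2izx}$ are linearly independent on $(R,R+1)$. We can therefore choose real $p_1,\dots,p_m\in C_c^\infty(R,R+1)$ such that Hermite interpolation by $\hat p$ at $z_1,\dots,z_m$ is uniquely solvable in their complex span.

Take distinct points $z_j'\in\mathbb C_+$ close to $z_j$, forming a set invariant under $k\mapsto-k^*$. By continuity of divided differences, the equations $\hat p(z_j')=f(z_j')$ have a unique solution $p$ in this span, and $p\to0$ as $z'\to z$. Symmetry and uniqueness show that $p$ is real. By Rouché's theorem, the $z_j'$ are simple zeros of $a^p$, and there are no others in $\overline{\mathbb C_+}$. The function $\bar a$ is unchanged.

By reflection, and with a larger $R$, we can then move the zeros of $\bar a$ in the same way without changing $a$. Choosing the new points generically gives the first two conditions.

If the third condition fails, add a small real $p$, supported further to the right, with $\hat p(k_j)=0$ for all $j$ and $\hat p(\kappa)\neq0$. By (8), the eigenvalues are unchanged and $b^p(\kappa)\ne0$. ∎

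Finally, we give a test for $Z\ne\emptyset$. Let $q_0$ be admissible. Select either one eigenvalue $k_1\in i\mathbb R_+$ (the case $n=1$), or a pair $k_1$, $k_2=-k_1^*$ in $\mathbb C_+$ with $\operatorname{Re}k_1>0$ (the case $n=2$). The *reduced problem* is the RH problem with these $n$ poles omitted and everything else unchanged.

Where the reduced problem has a solution $M^0$, let $u(k)$ be its second column, and define

$$\Omega_{lj}=\frac{W[u(k_l),u(k_j)]}{k_l-k_j}\quad(l\ne j),\qquad\Omega_{jj}=W[u'(k_j),u(k_j)],\qquad D=\det(\delta_{lj}-\Omega_{lj}C_j)_{l,j=1}^n.$$

By uniqueness, $u(-k^*)=u(k)^*$. If $n=1$, then $C_1$ and $\Omega_{11}$ are purely imaginary. If $n=2$, then $C_2=-C_1^*$, $\Omega_{22}=-\Omega_{11}^*$, and $\Omega_{12}=\Omega_{21}$ is purely imaginary. So $D$ is real:

$$D=1-C_1\Omega_{11}\quad(n=1),\qquad D=|1-C_1\Omega_{11}|^2-|C_1\Omega_{12}|^2\quad(n=2).\tag{9}$$

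**Lemma 4.** *If the reduced problem is solvable at $(x,t)$ and $D(x,t)=0$, then $(x,t)\in Z$.*

*Proof.* Suppose that $M$ exists, and put $y_j=M^{(2)}(k_j)$. The matrix $M(M^0)^{-1}$ is rational and tends to $I$. Its only poles are the selected $k_j$, with residues $C_jy_j\,(u_2(k_j),-u_1(k_j))$. Applying it to $u(k)$ and letting $k\to k_l$ gives

$$y_l-\sum_j\Omega_{lj}C_jy_j=u(k_l),\qquad l=1,\dots,n.$$

Since $\det M^0=1$, no $u(k_l)$ is zero. For $n=1$ this already gives $D\ne0$.

For $n=2$, the assumption $D=0$ makes $u(k_1)$ and $u(k_2)$ linearly dependent, so $\Omega_{12}=0$. The system is then diagonal with a zero diagonal entry. This forces some $u(k_l)$ to vanish, a contradiction. ∎

## 3. Global solutions and blow-up solutions

**Theorem 1.** *Let $q_0\in\mathcal S$ have no eigenvalues, and suppose that*

$$b(k)\notin(-\infty,-1]\cup[1,\infty)\qquad\text{for all }k\in\mathbb R.\tag{10}$$

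*Then (1) has a unique global solution. The hypotheses hold whenever $\|q_0\|_{L^1}<1$.*

**Theorem 2.** *There is an open dense subset of $\mathcal E$, in the Schwartz topology, all of whose elements blow up in finite time.*

By (4), condition (10) says that $1+\rho_1\rho_2=1/(a\bar a)$ is finite and avoids $(-\infty,0]$. It is therefore weaker than $|\rho_1|,|\rho_2|<1$, and it places no bound on $|b|$.

Theorem 1 is proved in Case 1. For Theorem 2, Lemmas 1 and 3 reduce the task to the following statement: every datum in general position is a limit of admissible data near which $Z$ is always nonempty.

Fix such a datum. By reflection, we may assume that its largest velocity $v_1$ is attained in $\mathbb C_+$. Form the reduced problem by omitting the one or two eigenvalues with this velocity. Since $q_0\in C_c^\infty$, the functions $a,\bar a,b$ are entire. In a sufficiently thin strip $|\operatorname{Im}k|\le\eta_0$, the functions $a,\bar a$ have no zeros and tend to 1, and $b$ decays rapidly. Cases 2 and 3 treat $v_1>0$ and $v_1<0$. Below, $c$ and $C$ denote positive constants.

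**Case 1. No eigenvalues**

Under (10) the datum is admissible. Take the analytic square roots of $a$ and $\bar a$ that tend to 1. Multiply $M$ on the right by $a^{\sigma_3/2}$ in $\mathbb C_+$ and by $\bar a^{-\sigma_3/2}$ in $\mathbb C_-$. The jump becomes

$$\tilde J=\frac{I+bH}{\sqrt a\sqrt{\bar a}},\qquad H=\begin{pmatrix}0&e^{-2i\theta}\\e^{2i\theta}&0\end{pmatrix}.$$

For real $k$, the matrix $H$ is Hermitian and $H^2=I$. Hence $\tilde J$ is normal, with eigenvalues $\lambda^{\pm1}$, where

$$\lambda=\frac{1+b}{\sqrt a\sqrt{\bar a}},\qquad\lambda^2=\frac{1+b}{1-b}.$$

Condition (10) means that $\lambda^2$ is finite and avoids $(-\infty,0]$. Since $\lambda$ is continuous and tends to 1, we get $\operatorname{Re}\lambda^{\pm1}>0$. Thus $\tilde J+\tilde J^\dagger$ is positive definite.

Let $f$ be a row solution of the homogeneous problem. The Hardy spaces of the two half-planes are orthogonal, so

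$$0=\int_{\mathbb R}f_+f_-^\dagger\,dk=\int_{\mathbb R}f_-\tilde Jf_-^\dagger\,dk.$$

Taking real parts gives $f=0$. By (iii), $Z$ is empty, and Lemma 1 gives the global solution.

Now let $\|q_0\|_{L^1}<1$. For $\operatorname{Im}k\ge0$, the ratio $z=\psi_1/\psi_2$ satisfies $z_x=-2ikz+q-rz^2$ and $z(+\infty)=0$. Hence

$$z(x)=-\int_x^\infty e^{2ik(y-x)}(q-rz^2)\,dy.$$

If $x\ge0$ and $|z|\le1$ on $[x,\infty)$, this gives

$$|z(x)|\le\int_0^\infty(|q|+|r|)\,dy=\|q_0\|_{L^1}<1.$$

By continuation from $+\infty$, we obtain $\psi_2(0)\neq0$ and $|z(0)|<1$. In the same way, $\bar z=\bar\psi_2/\bar\psi_1$ satisfies $|\bar z(0)|<1$ for $\operatorname{Im}k\le0$.

So $a$ and $\bar a$ have no zeros in their closed half-planes. For real $k$, (4) gives

$$\frac{1+b}{1-b}=\frac{1+z(0)}{1-z(0)}\cdot\frac{1-\bar z(0)}{1+\bar z(0)}.$$

Both factors have positive real part, so the product avoids $(-\infty,0]$. This is (10), and Theorem 1 is proved. ∎

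**Case 2. The fastest soliton or breather moves to the right**

Here $v_1>0$. We place a very small wave packet far to the right, arranged so that it arrives behind the fastest wave at a large time $T$.

Choose $v\in(0,v_1)$ larger than all other velocities, and decrease $\eta_0$ so that $4\eta_0^2<v$. Put $X=vT$ and $\epsilon=e^{-\sqrt T}$.

*The perturbation.* For a function $g$ equal to a polynomial times $e^{-k^2}$, define

$$\Gamma_{lj}=-\frac1{2\pi i}\int_{\mathbb R}\frac{g(s)\,ds}{(s-k_l)(s-k_j)}.$$

Such functions $g$ are dense in $L^2$, and the kernels with $l\le j$ are linearly independent. We can therefore arrange that

$$\Gamma_{11}=1/c_1\quad(n=1),\qquad\Gamma_{11}=\Gamma_{22}=0,\ \ \Gamma_{12}=i\quad(n=2).\tag{11}$$

Replacing $g(s)$ by $g(-s)^*$ preserves these values. After averaging, we may assume that $g(-s)^*=g(s)$. Define the real Schwartz function

$$p^\sharp(y)=\frac\epsilon\pi\int_{\mathbb R}g(k)\,e^{2i(kX+4k^3T)-2iky}\,dk.$$

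Each of its seminorms is bounded by $\epsilon$ times a power of $T$. Moving the contour to $\operatorname{Im}k=\eta_0$ gives

$$|p^\sharp(y)|\le Ce^{-2\eta_0(v-4\eta_0^2)T+2\eta_0y}.$$

Let $q_0$ be supported in $[-R,R]$. Let $p$ be $p^\sharp$ times a fixed smooth cutoff that is 0 for $y\le R$ and 1 for $y\ge R+1$. Then $p\to0$ in $\mathcal S$ as $T\to\infty$, and

$$\hat p=\epsilon\,g\,e^{2i(kX+4k^3T)}+O(e^{-cT})\qquad\text{in }L^2\cap L^\infty(\mathbb R).\tag{12}$$

For large $T$ the datum $q_0+p$ is admissible, and its discrete data converge to those of $q_0$. A simple imaginary eigenvalue stays imaginary, by symmetry. By (8), $\rho_j^p-\rho_j=O(\epsilon)$ in $L^2\cap L^\infty$.

*The reduced problem.* Consider the reduced problem for $q_0+p$ at $t=T$ and $x\ge X$. Using the unperturbed coefficients, multiply its unknown on the right by $L[-\rho_1e^{2i\theta}]$ for $0<\operatorname{Im}k<\eta_0$, and by $U[\rho_2e^{-2i\theta}]$ for $-\eta_0<\operatorname{Im}k<0$.

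By (5), the jumps on the lines $\operatorname{Im}k=\pm\eta_0$ and on the circles around the retained poles are $I+O(e^{-cT})$. The jump on $\mathbb R$ is

$$U[-\hat pe^{-2i\theta}]\,L[(\rho_1^p-\rho_1)e^{2i\theta}]=I+O(\epsilon).$$

These estimates hold in $L^2\cap L^\infty$, uniformly for $x\ge X$. So the reduced problem is solvable on this half-line, and the $\Omega_{lj}$ are bounded there. Since $C_j\to0$, we have $D(x,T)\to1$ as $x\to+\infty$.

At $x=X$, formulas (6) and (12) give, near the omitted poles,

$$u_1(k)=-\frac\epsilon{2\pi i}\int_{\mathbb R}\frac{g(s)}{s-k}\,ds+O(\epsilon^2),\qquad u_2(k)=1+O(\epsilon^2).$$

Hence $\Omega_{lj}=\epsilon(\Gamma_{lj}+o(1))$. Because $v<v_1$, we also have $|C_1|\ge e^{cT}$, and so $\epsilon|C_1|\to\infty$. For $n=1$ the number $e^{2i\theta(k_1)}$ is positive. Thus (9) and (11) yield

$$D(X,T)=\begin{cases}1-\epsilon\,e^{2i\theta(k_1)}(1+o(1)),&n=1,\\[2pt]-\epsilon^2|C_1|^2(1+o(1)),&n=2.\end{cases}$$

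In both cases $D(X,T)<0$ for large $T$.

*Stability.* Fix such a $T$, and choose $X'>X$ with $D(X',T)>0$. By (i) and (iii), for all data near $q_0+p$ the reduced problem is solvable on $[X,X']\times\{T\}$, and $D$ has opposite signs at the two ends. So $D$ has a zero, and Lemma 4 gives $Z\ne\emptyset$. Letting $T\to\infty$ completes this case.

**Case 3. The fastest breather moves to the left**

Here $v_1=-12\kappa^2<0$. There are no imaginary eigenvalues, so $n=2$. The breather travels inside the radiation, and we show that $q_0$ itself has a neighbourhood on which $Z\neq\emptyset$.

Write $x=-12k_0^2t$ with $t$ large. Let $k_0$ range over a compact interval $K\subset(0,\infty)$ containing $\kappa$ in its interior. Take $K$ so small that $b\ne0$ on $K$ and that $x/t$ stays above the velocities of all retained eigenvalues. All estimates below are uniform for $k_0\in K$.

Put $d=1+\rho_1\rho_2=1/(a\bar a)$. The functions $a$ and $\bar a$ are real and nonzero on their imaginary half-axes, so $d(0)>0$. Let $\log d$ be the continuous branch on $\mathbb R$ that is real at 0, and define

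$$\delta(k)=\exp\left(\frac1{2\pi i}\int_{-k_0}^{k_0}\frac{\log d(s)}{s-k}\,ds\right),\qquad\nu=-\frac{\log d(k_0)}{2\pi}.$$

Then $\delta(-k^*)^*=\delta(k)$, and $\delta_+=\delta_-d$ on $(-k_0,k_0)$. We make no assumption on $\operatorname{Im}\nu$.

*Opening lenses.* In a small disc $\Delta$ centred at $k_0$, use the conformal coordinate

$$\zeta=4\sqrt{t(k+2k_0)}\,(k-k_0),\qquad\tfrac12\zeta^2=2\theta(k)-2\theta_0,\qquad\theta_0=\theta(k_0).$$

Take the four arcs $\arg\zeta=\pm\pi/4,\pm3\pi/4$ in $\Delta$ and their mirror images at $-k_0$. Continue the outer arcs horizontally to infinity, and join the inner arcs by horizontal segments. For small $\Delta$ these curves lie in the strip. We orient them from left to right.

For $|k|>k_0$ use the defining factorization of $J$. For $|k|<k_0$ use

$$J=L[\rho_1d^{-1}e^{2i\theta}]\,d^{\sigma_3}\,U[\rho_2d^{-1}e^{-2i\theta}].$$

Move each right triangular factor to the upper curve and each left one to the lower curve. The reduced problem becomes a problem for a matrix $N$ with the following jumps.

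| Curve | Jump |
|---|---|
| outer upper | $L[\rho_1e^{2i\theta}]$ |
| outer lower | $U[\rho_2e^{-2i\theta}]$ |
| inner upper | $U[\rho_2d^{-1}e^{-2i\theta}]$ |
| inner lower | $L[\rho_1d^{-1}e^{2i\theta}]$ |
| $(-k_0,k_0)$ | $d^{\sigma_3}$ |

By (5), the triangular jumps are exponentially close to $I$ outside the two discs. So are the jumps on the circles around the retained poles.

*The local model.* We use the parabolic cylinder parametrix, which exists for complex exponents [19, §9.4]; for the normalization see [20, Appendix A]. Let $r_1r_2\ne0$, and let $\nu$ be any complex number with $e^{-2\pi\nu}=1+r_1r_2$. Then there is a unimodular matrix $Y(\zeta)$, bounded near 0, whose jumps on the four rays and the negative axis are those of the table, with $\rho_j$, $d$, $2\theta$ replaced by $r_j$, $1+r_1r_2$, $\zeta^2/2$. It satisfies

$$Y(\zeta)=\big(I+B\zeta^{-1}+O(\zeta^{-2})\big)\zeta^{i\nu\sigma_3},\qquad B_{11}=B_{22}=0,\qquad B_{12}=\frac{\sqrt{2\pi}\,e^{-i\pi/4-\pi\nu/2}}{r_1\,\Gamma(-i\nu)},$$

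locally uniformly in the parameters. We take $r_j=\rho_j(k_0)$. Since $e^{-2\pi\nu}\ne1$, the number $i\nu$ is not an integer, and so $B_{12}\ne0$.

In $\Delta$ we can write

$$\delta(k)\zeta^{-i\nu}=h_0\,t^{-i\nu/2}h(k),\qquad h(k)=1+O(|k-k_0|^{3/4}).$$

Here $h$ is independent of $t$, and $h_0$ is a continuous nonvanishing function of $k_0$. Put $\omega=h_0t^{-i\nu/2}e^{-i\theta_0}$, and define

$$P(k)=\omega^{\sigma_3}\,Y(\zeta)\,\big(e^{i\theta_0}h(k)\big)^{\sigma_3}\qquad(k\in\Delta).$$

Set $P(k)=P(-k^*)^*$ in the mirror disc, and $P=\delta^{\sigma_3}$ elsewhere. Since $h_+/h_-=d(k)/d(k_0)$, the matrix $P$ has exactly the jump $d^{\sigma_3}$ on $(-k_0,k_0)$.

*The error.* The number $|\omega|$ is comparable to a power of $t$, which may be large. It is the same at both stationary points, so one constant conjugation removes it:

$$E=|\omega|^{-\sigma_3}NP^{-1}|\omega|^{\sigma_3}.$$

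The jump $I+w$ of $E$ has three kinds of contributions.

- On $\partial\Delta$, oriented clockwise,
$$w=\zeta^{-1}(\omega/|\omega|)^{\sigma_3}B\,(\omega/|\omega|)^{-\sigma_3}+O(t^{-1}).$$
The mirror circle is symmetric.
- On the arcs inside the discs, the coefficients in the jumps of $N$ and $P$ differ by $O(|k\mp k_0|^{3/4})$, and $Y^{\pm1}$ grow at most polynomially. Hence $|w|\le C|k\mp k_0|^{3/4}e^{-ct|k\mp k_0|^2}$. The $L^\infty$, $L^2$ and $L^1$ norms of this bound are $O(t^{-3/8})$, $O(t^{-5/8})$ and $O(t^{-7/8})$.
- Elsewhere $w$ is exponentially small, also after the conjugation by $|\omega|^{\sigma_3}$.

So the reduced problem is solvable for $k_0\in K$ and large $t$. Apply (6) and evaluate the integrals over the two circles by residues. Near $k_1$ and $k_2$ we get $u=\delta^{-1}(|\omega|^2E_{12},E_{22})^T$, with $E_{22}=1+O(t^{-7/8})$ and

$$|\omega|^2E_{12}=\frac A{k-k_0}-\frac{A^*}{k+k_0}+O(|A|t^{-3/8}),\qquad A=\frac{\omega^2B_{12}}{\sqrt{48k_0t}}.$$

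It follows that $\Omega_{12}=O(|A|)$ and

$$\Omega_{11}=\delta(k_1)^{-2}\left(-\frac A{(k_1-k_0)^2}+\frac{A^*}{(k_1+k_0)^2}+O(|A|t^{-3/8})\right).\tag{13}$$

*The zero of $D$.* Since $\operatorname{Re}k_1>0$, we have $|k_1-k_0|<|k_1+k_0|$. The bracket in (13) is therefore its first term times a factor that stays in a fixed compact subset of the right half-plane. Hence $C_1\Omega_{11}=e^G$ for a continuous function $G(k_0,t)$ with

$$G=t\,\Phi(k_0)+O(\log t),\qquad\Phi(k_0)=\frac{2i\theta(k_1)-2i\theta_0}{t}=8i(k_1-k_0)^2(k_1+2k_0).$$

By (5), $\operatorname{Re}\Phi=24(\operatorname{Im}k_1)(k_0^2-\kappa^2)$. The function $\Phi$ never vanishes, because $k_1$ is not real. So $\Phi(\kappa)=i\mu$ with $\mu$ real and nonzero. Shrink $K$ so that $\frac12\le\operatorname{Im}\Phi/\mu\le\frac32$ on $K$.

Consider the rectangle $K\times[T,4T]$ with $T$ large. Then $\operatorname{Re}G<0$ on the side $k_0=\min K$, and $\operatorname{Re}G>0$ on the side $k_0=\max K$. On the other two sides,

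$$\operatorname{Im}G/\mu\le\tfrac32T+O(\log T)\quad(t=T),\qquad\operatorname{Im}G/\mu\ge2T-O(\log T)\quad(t=4T).$$

Choose an integer $m$ with $2\pi m/\mu=\frac74T+O(1)$. Then $\operatorname{Im}G-2\pi m$ has strictly opposite signs on these two sides. By the Poincaré–Miranda theorem, $G=2\pi im$ at some point of the rectangle. At that point $C_1\Omega_{11}=1$, so $D\le0$ by (9).

On the side $k_0=\min K$, the products $C_1\Omega_{1j}$ are exponentially small, so $D>0$. Hence $D$ vanishes somewhere in the rectangle.

*Stability.* Fix $T$. By (i) and (iii), for data near $q_0$ the reduced problem remains solvable on this compact rectangle. The functions $G$ and $D$ change by uniformly small amounts, so the strict inequalities on the sides persist. Thus $D$ still has a zero, and Lemma 4 gives $Z\ne\emptyset$ for all these data. This completes the proof of Theorem 2. ∎

**Corollary.**

(a) *Every nonsingular soliton, multi-soliton or breather datum of (1) is a limit in $\mathcal S$ of data that blow up.*

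(b) *For every $\varepsilon>0$ there is a nonempty open set of data with $\|q_0\|_{L^1}<1+\varepsilon$ that blow up. Hence the constant 1 in Theorem 1 is optimal.*

(c) *Schwartz data that blow up are dense in real $H^s(\mathbb R)$ for every $s\ge0$.*

*Proof.* The data in (a) belong to $\mathcal E$, so Theorem 2 applies.

For (b), take $0\le p\in C_c^\infty(0,\infty)$ with $1<\int p<1+\varepsilon$. Lemma 2 with $q_0=0$ gives $a^p=1-\hat p^2$. As $\eta$ increases from 0 to $\infty$, $\hat p(i\eta)$ decreases from $\int p$ to 0. So $p\in\mathcal E$, and Theorem 2 applies near $p$.

For (c), it suffices to approximate any $q_0\in C_c^\infty$ in $H^s$ by elements of $\mathcal E$. Since $\bar\psi\ne0$, we can choose a sign with $\bar a_\pm(0)\ne0$. Fix a nonzero $\chi\ge0$ in $C_c^\infty(1,2)$, and for small $\eta>0$ put

$$p(x)=\pm\frac{a_\pm(i\eta)}{\bar a_\pm(i\eta)\,\hat\chi(i)}\,\eta\,\chi(\eta x).$$

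This function is real and is supported to the right of $[-R,R]$. By (7), $i\eta$ is an eigenvalue of $q_0+p$. Moreover $\|p\|_{H^s}=O(\eta^{1/2})$. ∎

## 4. Conclusions and discussions

We have carried the inverse scattering analysis of (1) from reflectionless solutions to general Schwartz data. Once there is an eigenvalue, the data with global solutions form a nowhere dense set. The regular solutions of [8], including those that also solve the classical mKdV equation, are therefore exceptional for the nonlocal flow. A wave moving to the right is made singular by an arbitrarily small packet placed ahead of it. A breather moving to the left becomes singular because its phase rotates relative to that of the radiation.

The threshold $\|q_0\|_{L^1}=1$ is invariant under the scaling of (1). It is lower than the threshold $\pi/2$ for eigenvalues of the classical focusing spectral problem [21], and it is approached by data supported on one side of the origin.

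Theorems 1 and 2 do not cover data that have no eigenvalues but violate (10), and we do not decide whether such data are global. We have also not determined the blow-up rate, or treated the opposite sign of the nonlinearity.
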